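\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Traces and associated graded rings along a valuation]{Traces and freeness of extensions of associated graded rings along a valuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\rightarrow K^*$ be a finite extension of algebraic function fields of characteristic zero, and let $\nu^*$ be a valuation of $K^*$, trivial on the ground field, with restriction $\nu$ to $K$. A theorem of Cutkosky states that, after blowing up along $\nu$, there is a regular local ring $R$ of $K$ such that $\gr_{\nu^*}(S)$ is a free $\gr_{\nu}(R)$-module of rank $ef$, where $S$ is the local ring of $K^*$ lying over $R$ at the center of $\nu^*$.

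We give a short proof of this theorem, in which the coordinates of an initial form with respect to an explicit basis are written down as traces. The proof does not use monomialization, toric resolution, completions, or decomposition and inertia groups. It shows (Theorem \ref{ThmUFD}) that the conclusion holds for every factorial local ring $R$ of $K$ which is dominated by $\nu$ and contains a certain finite set. Zariski's local uniformization theorem is used only to know that a regular such ring exists.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a valuation of a field $K$. We write $V_{\nu}$ for its valuation ring, $m_{\nu}$ for the maximal ideal of $V_{\nu}$, $k(\nu)=V_{\nu}/m_{\nu}$ for its residue field and $\Phi_{\nu}$ for its value group. A local domain $R$ with quotient field $K$ which is dominated by $\nu$ is filtered by the ideals
$$
\mathcal P_{\gamma}(R)=\{g\in R\mid \nu(g)\ge \gamma\}\quad\mbox{and}\quad \mathcal P^+_{\gamma}(R)=\{g\in R\mid \nu(g)>\gamma\}.
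$$
The resulting graded domain
$$
\gr_{\nu}(R)=\bigoplus_{\gamma\in\Phi_{\nu}}\mathcal P_{\gamma}(R)/\mathcal P^+_{\gamma}(R),
$$
which is usually not Noetherian, is the central object in Teissier's approach to local uniformization \cite{T}.

Now let $K\rightarrow K^*$ be a finite field extension and let $\nu^*$ extend $\nu$ to $K^*$. Set
$$
e=[\Phi_{\nu^*}:\Phi_{\nu}]\quad\mbox{and}\quad f=[k(\nu^*):k(\nu)].
$$
Let $S$ be the localization of the integral closure of $R$ in $K^*$ at the center of $\nu^*$. We call $S$ the local ring of $K^*$ lying over $R$ at $\nu^*$. The following question is posed, for defectless extensions, in Question 1.4 \cite{C3}.

\begin{Question}\label{Q1}
Can one arrange, by blowing up $R$ along $\nu$, that $\gr_{\nu^*}(S)$ is a finite $\gr_{\nu}(R)$-module?
\end{Question}

Some blowing up is needed. Even if $R$ and $S$ are both regular of dimension two, the extension $\gr_{\nu}(R)\rightarrow\gr_{\nu^*}(S)$ can fail to be integral, and it can be integral without being finite (Examples 1.1 and 1.2 \cite{C2}). In positive characteristic, defect is a further obstruction (Section 7.11 \cite{CP}).

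For algebraic function fields of characteristic zero, the first positive results were obtained in dimension two by Ghezzi, H\`a and Kashcheyeva \cite{GHK}. In arbitrary dimension, Cutkosky first treated valuations of rank one whose residue field is the algebraically closed ground field (Theorem 1.6 \cite{C2}), and then proved the following general theorem. The purpose of this paper is to give a simpler proof of it.

\begin{Theorem}\label{ThmMain}(Cutkosky, Theorem 1.5 \cite{C3})
Let $k$ be a field of characteristic zero, $K$ an algebraic function field over $k$ and $K\rightarrow K^*$ a finite extension. Let $\nu^*$ be a $k$-valuation of $K^*$ and $\nu=\nu^*|K$. Then every algebraic local ring $\tilde R$ of $K$ dominated by $\nu$ is dominated by a regular algebraic local ring $R$ of $K$, itself dominated by $\nu$, with the following property. If $S$ is the local ring of $K^*$ lying over $R$ at $\nu^*$, then $\gr_{\nu^*}(S)$ is free of rank $ef$ as a $\gr_{\nu}(R)$-module.
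\end{Theorem}

The proof in \cite{C3} begins by comparing the decomposition and inertia groups of local rings with those of the valuation and of its specializations, in order to remove the unramified part of the extension. It then sharpens the strong monomialization theorem of \cite{C1} and \cite{CP}, applies a toric resolution of singularities, and finds a basis by computing in the completion.

When $K^*=K$, Theorem \ref{ThmMain} is exactly Zariski's local uniformization theorem \cite{Z}, so every proof must use or reprove that result. We show that no other result on singularities is required. Indeed, we prove the following theorem by elementary arguments.

\begin{Theorem}\label{ThmUFD}
Suppose that $\nu$ is a valuation of finite rank of a field $K$, whose residue field has characteristic zero, and that $\nu^*$ is an extension of $\nu$ to a finite extension field $K^*$. Then there is a finite set $E\subset V_{\nu}$ with the following property. Suppose that $R$ is a factorial local domain with quotient field $K$ which is dominated by $\nu$ and contains $E$, and let $S$ be the local ring of $K^*$ lying over $R$ at $\nu^*$. Then $\gr_{\nu^*}(S)$ is a free $\gr_{\nu}(R)$-module, with a basis consisting of $ef$ homogeneous elements.
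\end{Theorem}

In particular, the conclusion of Theorem \ref{ThmMain} holds for \emph{every} regular $R$ which is far enough along $\nu$, with no condition on the branch locus. The description of $\gr_{\nu}(R)$ as a ring of invariants also follows.

\begin{Proposition}\label{PropInv}(Cutkosky, Proposition 1.6 \cite{C3})
In Theorem \ref{ThmMain}, suppose in addition that $K$ has an algebraically closed subfield isomorphic to $k(\nu)$. Then, for the ring $R$ constructed in the proof, there is an action of $\Phi_{\nu^*}/\Phi_{\nu}$ on $\gr_{\nu^*}(S)$ whose ring of invariants is $\gr_{\nu}(R)$.
\end{Proposition}

We now explain the method. Take elements $z_i$ whose values represent the cosets of $\Phi_{\nu}$ in $\Phi_{\nu^*}$, and lifts $w_j$ of a basis of $k(\nu^*)$ over $k(\nu)$. It is classical that the initial forms of the $w_jz_i$ give a basis at the level of quotient fields (see Proposition 3.3 \cite{C2}). The problem is to scale the $z_i$ so that they lie in $S$, and so that the initial form of each $s\in S$ has its coordinates in $\gr_{\nu}(R)$. We scale so that $z_i^e$ is a unit of $S$ times an $e$-th power free element $a_i$ of $R$. The coordinates are then represented by the traces
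$$
\Tr_{K^*/K}\left(y^Nw_j's/z_i\right),\qquad N\gg 0,
$$
where the $w_j'$ lift a dual basis and $y$ is a fixed element which suppresses the other extensions of $\nu$. Along each prime divisor of $R$, such a trace has a pole of order at most $(e-1)/e$. Hence it has no pole at all.

The idea of multiplying by an element which is close to $1$ at $\nu^*$ and small at the other extensions of $\nu$, and then taking a trace, is Cutkosky's. It occurs in the proof of Proposition 3.7 \cite{C3}, where it is applied to the decomposition field, with multipliers built from the chain of specializations of $\nu$. We use powers of a single multiplier, and we apply the trace to the whole extension and to the fractions $s/z_i$. This treats splitting, residue field extension and ramification in one step. Removing $e$-th powers from a radicand is the standard way to normalize a cyclic cover (Section 3 \cite{EV}), and a relative of Theorem \ref{ThmUFD} for the rings themselves is Roberts' theorem on Abelian extensions of regular local rings \cite{R}. The formulation in terms of a finite subset of $V_{\nu}$ is modeled on Theorem 1.4 \cite{C2}.

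We establish three lemmas in Section \ref{SecTrace}, and prove the results stated above in Section \ref{SecFree}.

\section{Notation}\label{SecNot}

Local rings are not assumed to be Noetherian, and $m_R$ is the maximal ideal of a local ring $R$. A local ring $R'$ dominates $R$ if $R\subset R'$ and $m_{R'}\cap R=m_R$, and a valuation dominates $R$ if its valuation ring does. We identify valuations which have the same valuation ring. If $K$ is an algebraic function field over $k$, a $k$-valuation of $K$ is one which is trivial on $k$, and an algebraic local ring of $K$ is a localization at a prime ideal of a finitely generated $k$-algebra with quotient field $K$.

The residue class of an element $z$ of a valuation ring is written $\overline z$. For $0\ne s\in S$, the initial form $\init(s)$ is the class of $s$ in the component of $\gr_{\nu^*}(S)$ of degree $\nu^*(s)$. Every nonzero homogeneous element is an initial form, and $\init(ss')=\init(s)\init(s')$. The ring $\gr_{\nu}(R)$ is a graded subring of $\gr_{\nu^*}(S)$.

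We need the following basic facts about a finite extension $K\rightarrow K^*$ and a valuation $\nu$ of $K$ (Chapter VI \cite{ZS}, or Section 8 of Chapter VI \cite{B}). There are only finitely many extensions $\omega$ of $\nu$ to $K^*$. Each has the same rank as $\nu$, and has finite indices $e$ and $f$. If $A$ is the integral closure of $V_{\nu}$ in $K^*$, then $\omega\mapsto A\cap m_{\omega}$ is a bijection from these extensions onto the maximal ideals of $A$, and $V_{\omega}=A_{A\cap m_{\omega}}$. We also use that a valuation extends to an algebraic closure, that the rank of a $k$-valuation of $K$ is at most ${\rm trdeg}_kK$, and that regular local rings are factorial (Theorem 20.3 \cite{M}).

Finally, we state local uniformization in the form in which we use it.

\begin{Theorem}\label{ThmLU}(Zariski \cite{Z})
Suppose that $K$ is an algebraic function field over a field $k$ of characteristic zero, and that $R_0$ is an algebraic local ring of $K$ dominated by a $k$-valuation $\nu$. Then some regular algebraic local ring of $K$ dominates $R_0$ and is dominated by $\nu$.
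\end{Theorem}

\section{Traces along a valuation}\label{SecTrace}

In this section, $K$, $K^*$, $\nu$ and $\nu^*$ are as in Theorem \ref{ThmUFD}, and $A$ is the integral closure of $V_{\nu}$ in $K^*$. Fix an algebraic closure $\Omega$ of $K^*$. Since $K$ has characteristic zero, the trace $\Tr=\Tr_{K^*/K}$ is given by $\Tr(x)=\sum_{\sigma}\sigma(x)$, where $\sigma$ runs over the $K$-embeddings $K^*\rightarrow\Omega$.

\begin{Lemma}\label{Lemmay}
There exists $y\in A$ such that
\begin{enumerate}
\item[1)] $y\equiv 1 \bmod m_{\nu^*}$,
\item[2)] $y\in m_{\omega}$ for every extension $\omega\ne\nu^*$ of $\nu$ to $K^*$, and
\item[3)] $V_{\nu^*}=A[1/y]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring $A$ has finitely many maximal ideals, and its localizations at them are valuation rings of finite rank. Thus $A$ has only finitely many prime ideals. Let $m=A\cap m_{\nu^*}$, and let $J$ be the product of the prime ideals of $A$ which are not contained in $m$ (with $J=A$ if there are none). Then $J\not\subset m$, so $J+m=A$. Choose $y\in J$ with $1-y\in m$. Then 1) and 2) hold.

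If $b\in A\setminus m$, then every prime ideal containing $b$ contains $J$, and so contains $y$. Thus $b$ divides a power of $y$ in $A$. Since $V_{\nu^*}=A_m$ and $y\notin m$, we obtain 3).
\end{proof}

We fix such an element $y$ from now on.

\begin{Lemma}\label{LemmaRes}
There is a nonzero $k(\nu)$-linear map $\tau:k(\nu^*)\rightarrow k(\nu)$ such that for each $z\in V_{\nu^*}$ and all sufficiently large $N$ (depending on $z$),
$$
\Tr(y^Nz)\in V_{\nu}\quad\mbox{and}\quad \overline{\Tr(y^Nz)}=\tau(\overline z).
$$
\end{Lemma}

\begin{proof}
Extend $\nu^*$ to a valuation $\mu$ of $\Omega$. For each $K$-embedding $\sigma:K^*\rightarrow \Omega$, the valuation $\mu\circ\sigma$ is an extension of $\nu$ to $K^*$. Let $\Sigma$ be the set of those $\sigma$ for which this extension is $\nu^*$. It contains the inclusion $K^*\subset\Omega$. Each $\sigma\in\Sigma$ induces a $k(\nu)$-embedding $\overline\sigma:k(\nu^*)\rightarrow k(\mu)$. Define
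$$
\tau=\sum_{\sigma\in\Sigma}\overline\sigma:k(\nu^*)\rightarrow k(\mu).
$$
This map is $k(\nu)$-linear, and $\tau(1)=|\Sigma|\ne 0$ because $k(\nu)$ has characteristic zero.

Let $z\in V_{\nu^*}$. By 3) of Lemma \ref{Lemmay}, $y^{N-1}z\in A$ for all large $N$. For such $N$, if $\sigma\notin\Sigma$, then $\sigma(y^Nz)=\sigma(y)\sigma(y^{N-1}z)\in m_{\mu}$ by 2). If $\sigma\in\Sigma$, then $\sigma(y^Nz)$ lies in $V_{\mu}$ and has residue $\overline\sigma(\overline z)$ by 1). Summing over all $\sigma$, we see that $\Tr(y^Nz)$ lies in $V_{\mu}\cap K=V_{\nu}$ and has residue $\tau(\overline z)$. This also shows that $\tau$ takes its values in $k(\nu)$.
\end{proof}

Say that a nonzero element of a factorial domain is \emph{$e$-th power free} if it is not divisible by the $e$-th power of any prime element.

\begin{Lemma}\label{LemmaInt}
Suppose that $R$ is a factorial domain with quotient field $K$ and that $a\in R$ is $e$-th power free. If $x\in K^*$ and $ax^e$ is integral over $R$, then $\Tr(x)\in R$.
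\end{Lemma}

\begin{proof}
Choose $\alpha\in\Omega$ with $\alpha^e=a$. For each $K$-embedding $\sigma$, the element $(\alpha\sigma(x))^e=\sigma(ax^e)$ is integral over $R$, and hence so is $\alpha\sigma(x)$. Thus the sum $\alpha\Tr(x)$ is integral over $R$. Its $e$-th power $a\Tr(x)^e$ lies in $K$, and so in $R$, since $R$ is normal. For every prime element $p$ of $R$ we therefore have
$$
e\,{\rm ord}_p(\Tr(x))\ge -{\rm ord}_p(a)>-e.
$$
Thus ${\rm ord}_p(\Tr(x))\ge 0$ for all $p$, and so $\Tr(x)\in R$.
\end{proof}

\section{Freeness of the extension of associated graded rings}\label{SecFree}

We first prove Theorem \ref{ThmUFD}, keeping the notation of Section \ref{SecTrace}.

\begin{proof}[Proof of Theorem \ref{ThmUFD}]
\emph{The set $E$.} Choose nonzero $z_1,\ldots,z_e\in K^*$ whose values represent the cosets of $\Phi_{\nu}$ in $\Phi_{\nu^*}$. Since $e\nu^*(z_i)\in\Phi_{\nu}$, we can write
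\begin{equation}\label{eqz}
z_i^e=a_iu_i\quad\mbox{with $a_i\in K$ and $u_i$ a unit of $V_{\nu^*}$.}
\end{equation}
Choose $w_1,\ldots,w_f\in V_{\nu^*}$ whose residues are a basis of $k(\nu^*)$ over $k(\nu)$. As $k(\nu^*)$ is a field and $\tau\ne 0$, the bilinear form $(\beta,\beta')\mapsto\tau(\beta\beta')$ is nondegenerate. Let $w_1',\ldots,w_f'\in V_{\nu^*}$ lift the dual basis, so that
\begin{equation}\label{eqdual}
\beta=\sum_{j=1}^f\tau(\overline{w_j'}\,\beta)\,\overline{w_j}\quad\mbox{for all }\beta\in k(\nu^*).
\end{equation}
Let $F\subset V_{\nu^*}$ be the finite set consisting of all the $u_i$, $u_i^{-1}$, $w_j$ and $w_j'$. By Lemma \ref{Lemmay}, $y^MF\subset A$ for some $M\ge 0$. Choose an equation of integral dependence over $V_{\nu}$ for each element of $\{y\}\cup y^MF$, and let $E$ be the set of all their coefficients.

\medskip
\emph{The basis.} Suppose that $R$ is a factorial local domain with quotient field $K$ which is dominated by $\nu$ and contains $E$. Let $T$ be the integral closure of $R$ in $K^*$ and $Q=T\cap m_{\nu^*}$, so that $S=T_Q$. The ideal $Q$ is maximal, since it lies over $m_R$. By the choice of $E$ we have $y\in T\setminus Q$ and $y^MF\subset T$. Thus
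\begin{equation}\label{eqF}
F\subset T[1/y]\subset S.
\end{equation}

Since $R$ is factorial, $a_i=c_i^ea_i'$ for some $c_i\in K$ and some $e$-th power free $a_i'\in R$. Replace $z_i$ with $z_i/c_i$ and $a_i$ with $a_i'$. This changes neither the unit $u_i$ in (\ref{eqz}) nor the coset of $\nu^*(z_i)$, so we may assume that each $a_i$ is an $e$-th power free element of $R$. Then $z_i^e=a_iu_i\in S$ by (\ref{eqF}), and so $z_i\in S$, since $S$ is integrally closed in $K^*$. We will show that
\begin{equation}\label{eqbasis}
\{\init(w_jz_i)\mid 1\le i\le e,\ 1\le j\le f\}
\end{equation}
is a basis of $\gr_{\nu^*}(S)$ over $\gr_{\nu}(R)$.

\medskip
\emph{Linear independence.} If the elements (\ref{eqbasis}) satisfy a nontrivial linear relation, then they satisfy a homogeneous one. Only one index $i$ can occur in it, since the $\nu^*(z_i)$ are distinct modulo $\Phi_{\nu}$. So the relation is $\sum_{j\in I}\init(r_j)\init(w_jz_i)=0$, where $I\ne\emptyset$ and the $r_j\in R$ are nonzero and all have the same value. Fixing $l\in I$, this says that $\nu^*(\sum_{j\in I}(r_j/r_l)w_j)>0$. This contradicts the linear independence of the $\overline{w_j}$ over $k(\nu)$.

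\medskip
\emph{Generation.} Let $0\ne s\in S$. Write $s=t/t'$ with $t\in T$ and $t'\in T\setminus Q$. As $Q$ is maximal, there is $t''\in T$ with $t't''\equiv 1\bmod Q$, and then $\init(s)=\init(tt'')$. Thus, in showing that $\init(s)$ is in the span of (\ref{eqbasis}), we may assume that $s\in T$.

Choose $i$ and $c\in K$ such that $g=s/(cz_i)$ is a unit of $V_{\nu^*}$. For a large integer $N$ and $1\le j\le f$, set
$$
x_j=y^Nw_j's/z_i\quad\mbox{and}\quad r_j=\Tr(x_j).
$$
By (\ref{eqz}),
$$
a_ix_j^e=y^{Ne}(w_j's)^eu_i^{-1}.
$$
Now $(w_j's)^eu_i^{-1}\in T[1/y]$ by (\ref{eqF}), so $a_ix_j^e\in T$ when $N$ is large. Hence $r_j\in R$ by Lemma \ref{LemmaInt}.

On the other hand, $r_j/c=\Tr(y^Nw_j'g)$. By Lemma \ref{LemmaRes}, when $N$ is large this element lies in $V_{\nu}$ and has residue $\tau(\overline{w_j'}\,\overline g)$. So by (\ref{eqdual}),
$$
g\equiv\sum_{j=1}^f\frac{r_j}{c}\,w_j \bmod m_{\nu^*}.
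$$
Multiplying by $cz_i$, which has the same value as $s$, we obtain
$$
\nu^*\Big(s-\sum_{j=1}^fr_jw_jz_i\Big)>\nu^*(s)\quad\mbox{and}\quad \nu^*(r_jw_jz_i)\ge\nu^*(s)\mbox{ for all }j.
$$
Therefore $\init(s)=\sum\init(r_j)\init(w_jz_i)$, the sum being over those $j$ with $\nu(r_j)=\nu(c)$. Since all $r_j$ are in $R$, the elements (\ref{eqbasis}) generate $\gr_{\nu^*}(S)$ over $\gr_{\nu}(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The valuation $\nu$ has finite rank, and $k(\nu)$ has characteristic zero since it contains $k$. Let $E\subset V_{\nu}$ be the finite set given by Theorem \ref{ThmUFD}, and let $R_0$ be the localization of $\tilde R[E]$ at $m_{\nu}\cap\tilde R[E]$. This is an algebraic local ring of $K$ which dominates $\tilde R$ and is dominated by $\nu$. By Theorem \ref{ThmLU}, there is a regular algebraic local ring $R$ of $K$ which dominates $R_0$ and is dominated by $\nu$. Any such $R$ is factorial and contains $E$, so Theorem \ref{ThmUFD} applies to it.
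\end{proof}

\begin{proof}[Proof of Proposition \ref{PropInv}]
Since $k(\nu)$ is algebraically closed, $f=1$. In the proof of Theorem \ref{ThmUFD} we may take $w_1=z_1=a_1=c_1=1$. Then $1$ is the only element of the basis (\ref{eqbasis}) whose degree is in $\Phi_{\nu}$. Hence $\gr_{\nu}(R)$ is the sum of the homogeneous components of $\gr_{\nu^*}(S)$ whose degrees are in $\Phi_{\nu}$.

The group $U$ of $e$-th roots of unity in $K$ has order $e$. It lies in $R$, since $R$ is normal, and it embeds in the field $R/m_R$, which has characteristic zero. Let $G={\rm Hom}(\Phi_{\nu^*}/\Phi_{\nu},U)$, a group isomorphic to $\Phi_{\nu^*}/\Phi_{\nu}$. Let $\chi\in G$ act on the component of degree $\gamma$ as multiplication by $\chi(\gamma)$. This is an action by graded ring automorphisms. If $\gamma\in\Phi_{\nu}$, the component of degree $\gamma$ is fixed. If $\gamma\notin\Phi_{\nu}$, then $\chi(\gamma)\ne 1$ for some $\chi$, so that component contains no nonzero invariant. Thus $\gr_{\nu^*}(S)^G=\gr_{\nu}(R)$.
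\end{proof}

\begin{Remark}
{\rm In proving Theorem \ref{ThmUFD}, the hypothesis on the characteristic was used only to know that $K^*$ is separable over $K$, and that the integer $|\Sigma|$ in the proof of Lemma \ref{LemmaRes} is nonzero in $k(\nu)$. Since $1\le|\Sigma|\le[K^*:K]$, Theorem \ref{ThmUFD} also holds, with the same proof, when $k(\nu)$ has characteristic $p>[K^*:K]$.}
\end{Remark}

\end{document}
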